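\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}{{\rm av}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{Shadowing of Averaged Dynamics in Strong Nonlinearity Management with Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Layered Kerr media and Feshbach-driven condensates lead to a nonlinear Schr\"odinger equation whose nonlinearity and dissipation have period $\epsilon$ and size $1/\epsilon$. Its averaged equation has been derived formally, but parametric resonance obstructs the usual error estimates. We prove that every smooth localized solution of the averaged equation is followed by an exact solution, to any order in $\epsilon$ and on a time interval independent of $\epsilon$. The initial datum is adjusted by an amount smaller than any chosen power of $\epsilon$. No smallness is required. In one dimension, under radial symmetry, or under an explicit bound on the intensity gradient, the result holds on the whole interval on which the averaged solution is given, and for all time if that solution disperses. We also identify a necessary balance between the nonlinearity and the dissipation that the formal derivation omits.
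\end{abstract}

\maketitle

\section{Introduction}

Periodic modulation of the cubic term in the nonlinear Schr\"odinger (NLS) equation is known as nonlinearity management. It has been realized with beams crossing alternating layers of glass and air \cite{cent1,cent2}. In Bose-Einstein condensates (BECs), it has been proposed as a way to create breathers \cite{frm} and to prevent collapse \cite{su,ackm}. The management is called strong when the amplitude of the modulation is as large as its frequency.

In this regime, averaging produces a quasilinear NLS equation \cite{pkfz,zp}. Beheshti, Law, Kevrekidis, and Porter \cite{blkp} extended the derivation to include periodic losses, obtained the first oscillatory correction, and compared the outcome with simulations. The averaged model has been used to study the arrest of collapse \cite{kps}, and the same procedure has recently been applied to two-component condensates \cite{ayo}. These derivations are formal. Rigorous averaging of the driven Gross-Pitaevskii equation was singled out as an open problem in Ref.~\cite{iwm}.

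Convergence theorems are available when the oscillating nonlinearity coefficient stays bounded \cite{cs}, in which case the limit is an ordinary NLS equation. They are also available for dispersion management \cite{ass,cmv}, including fibers with amplification \cite{ckl}. We know of none for strong nonlinearity management. There the transformation that removes the large terms loses derivatives, and the drive parametrically amplifies short waves \cite{slv,cent2} at a rate of order $1/\epsilon$. A small residual therefore does not by itself imply a small error.

Our purpose is to show that the averaged equation nevertheless describes exact solutions, to all orders. The idea is to solve the error equation without imposing an initial condition, which its Hamiltonian structure allows at a cost that is only a power of $1/\epsilon$. We first set up the model, construct the expansion, and state the results. We then prove the error bounds and discuss the test case of Ref.~\cite{blkp}. We close with the questions that remain open.

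\section{Analytical Results}

\subsection{The model and a balance condition}

For $x\in\R^n$ and $\tau=t/\epsilon$, consider
\begin{equation}\label{og}
iu_t+\tfrac12\Delta u+\left[\gamma_0+\tfrac1\epsilon\gamma(\tau)\right]|u|^2u+i\left[\zeta_0+\tfrac1\epsilon\zeta(\tau)\right]u=0 .
\end{equation}
Here $\gamma_0,\zeta_0$ are real constants, and $\gamma,\zeta$ are real, bounded, measurable, and $1$-periodic. We write $f_\av$ for the mean of $f$ over $\tau$ and, when $f_\av=0$, $f_{-1}$ for its zero-mean antiderivative. We assume $\zeta_\av=0$ and
\begin{equation}\label{bal}
\mu:=\left(\gamma e^{-2\zeta_{-1}}\right)_\av=0 .
\end{equation}
Following Ref.~\cite{blkp}, set
\[
j=(\gamma e^{-2\zeta_{-1}})_{-1},\qquad \sigma^2=(j^2)_\av,\qquad \rho=(e^{-2\zeta_{-1}})_\av,\qquad
\mathcal T_\tau v=e^{-\zeta_{-1}(\tau)}e^{ij(\tau)|v|^2}v .
\]
The averaged equation proposed there is
\begin{equation}\label{ave}
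iw_t=-\tfrac12\Delta w-\gamma_0\rho|w|^2w-i\zeta_0w-\tfrac{\sigma^2}{2}\left[\big|\nabla|w|^2\big|^2+2|w|^2\Delta|w|^2\right]w .
\end{equation}

Reference \cite{blkp} assumes $\gamma_\av=0$ in place of (\ref{bal}). The two conditions agree when $\zeta=0$ but differ in general, and it is (\ref{bal}) that makes $j$ periodic. No other choice of periodic profile avoids it.

\begin{proposition}\label{nec}
Let $\mu\ne0$. Let $U(t,\tau,x)$ be bounded, continuous, $1$-periodic in $\tau$, and zero at spatial infinity. Suppose that solutions of (\ref{og}) satisfy $u^\epsilon-U(t,t/\epsilon,x)\to0$ uniformly on $[0,T]\times\R^n$ along a sequence $\epsilon\to0$. Then $U=0$.
\end{proposition}

\begin{proof}
Test (\ref{og}) against $\epsilon\varphi(t,t/\epsilon,x)$, with $\varphi$ smooth, periodic in $\tau$, and compactly supported in $(t,x)$. The limit is $iU_\tau+\gamma|U|^2U+i\zeta U=0$. Hence $a=e^{2\zeta_{-1}}|U|^2$ is independent of $\tau$, and $U$ acquires the phase $\mu a$ in one period. Periodicity gives $\mu a\in2\pi\mathbb Z$. Since $a$ is continuous and vanishes at infinity, $a=0$.
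\end{proof}

\subsection{Hamiltonian form}

We identify $\mathbb C$ with $\R^2$, so that $a\cdot b={\rm Re}(\bar ab)$ and $i$ is an antisymmetric matrix. Gradients and symmetry of operators refer to the real $L^2(\R^n)$ product $(\cdot,\cdot)$. A dot over a function denotes the total time derivative along $\tau=t/\epsilon$.

The substitution $u=e^{-\zeta_0t-\zeta_{-1}}\psi$ turns (\ref{og}) into the case $\kappa=0$ of
\begin{equation}\label{psi}
\mathcal N(\psi):=i\dot\psi+\tfrac{1+\kappa}{2}\Delta\psi+g|\psi|^2\psi=0,
\end{equation}
where
\[
g=\dot\theta+\beta=O(1/\epsilon),\qquad \theta=e^{-2\zeta_0t}j(\tau),\qquad
\beta=e^{-2\zeta_0t}\left(\gamma_0e^{-2\zeta_{-1}}+2\zeta_0j\right).
\]
The auxiliary parameter $\kappa\in[0,\epsilon]$ will be removed at the end by a dilation of $x$.

Put $\psi=\Phi(V)=e^{i\theta|V|^2}V$. The Jacobian $S=\Phi'(V)$ acts by
\[
Sz=e^{i\theta|V|^2}\left[z+2i\theta(V\cdot z)V\right].
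\]
It has determinant one, so $S^TiS=i$. Since $i\dot\psi=iS\dot V-\dot\theta|\psi|^2\psi$, the chain rule gives the exact identity
\begin{equation}\label{id}
S^T\mathcal N(\Phi(V))=i\dot V-E'(V),\qquad
E(V)=\frac14\int(1+\kappa)\big|\nabla V+i\theta V\nabla|V|^2\big|^2-\beta|V|^4\,dx .
\end{equation}
Let $E_0$ denote $E$ at $\kappa=0$. Its mean over $\tau$ is
\[
E_\av(V)=\frac14\int|\nabla V|^2+\sigma^2e^{-4\zeta_0t}|V|^2\big|\nabla|V|^2\big|^2-\gamma_0\rho e^{-2\zeta_0t}|V|^4\,dx ,
\]
and (\ref{ave}) is equivalent to $iW_t=E_\av'(W)$ for $W=e^{\zeta_0t}w$.

\subsection{Expansion to all orders}

Fix a solution $w\in C^\infty([0,T];\Sch)$ of (\ref{ave}), where $\Sch$ is the Schwartz space. (For the local theory of such quasilinear equations, which we do not use, see Refs.~\cite{pop,kpv}.) A bound $O(\cdot)$ on a function of $x$ will refer to every Schwartz seminorm, uniformly in $t$, $\epsilon$, and $\kappa$.

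\begin{lemma}\label{lin}
For $f\in C^\infty([0,T];\Sch)$ and $z_0\in\Sch$, the problem $iz_t-E_\av''(W)z=f$, $z(0)=z_0$ has a unique solution in $C^\infty([0,T];\Sch)$.
\end{lemma}

\begin{proof}
We use time-dependent norms in the manner of Kato \cite{kato}. The operator $E_\av''(W)$ is symmetric and strongly elliptic, and it differs from $-\Delta/2$ by an operator with Schwartz coefficients. Choose $\lambda$ so that $\mathcal K=E''_\av(W)+\lambda$ is coercive on $H^1$. Then $\mathcal J=-i\mathcal K$ is an isomorphism $H^{k+2}\to H^k$ for $k\ge-1$, and it is skew-adjoint for the product $(\mathcal K\cdot,\cdot)$. Thus $e_k=(\mathcal K\mathcal J^kz,\mathcal J^kz)$ is equivalent to $\|z\|^2_{H^{2k+1}}$.

The equation reads $z_t=\mathcal Jz+i\lambda z-if$. The term $\mathcal Jz$ contributes nothing to $de_k/dt$, and differentiating the coefficients in $t$ does not raise the order of any operator. Therefore
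\[
de_k/dt\le C\left(e_k+\|f\|_{H^{2k+1}}^2\right),
\]
which gives uniqueness. The same bound holds, uniformly in $\nu>0$, when $\mathcal J$ in the equation is replaced by $\mathcal J(1-\nu\mathcal J)^{-1}$. Indeed, this operator is bounded, is dissipative for the same product, and commutes with $\mathcal J$. Solving the resulting ordinary differential equation and letting $\nu\to0$ gives a solution in every $H^k$.

For decay, apply the estimate to $(\jx/\langle\nu x\rangle)^pz$, where $\jx=(1+|x|^2)^{1/2}$. The commutator of this weight with $\mathcal K$ has order one. Its coefficients and their derivatives are bounded by $C\jx^{p-1}$, uniformly in $\nu\le1$. Induction on $p$ gives $z\in\Sch$, and time regularity follows from the equation.
\end{proof}

For $N\ge3$, we look for an approximate solution
\begin{equation}\label{ans}
V=\sum_{k+l\le N}\epsilon^k\kappa^lV_{kl}(t,\tau,x),\qquad V_{00}=W,
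\end{equation}
with $V_{kl}$ periodic in $\tau$ and $V_{0l}$ independent of $\tau$. The coefficient of $\epsilon^k\kappa^l$ in $i\dot V-E'(V)$ vanishes when
\begin{align}
i\partial_\tau V_{10}+iW_t&=E_0'(W),\label{h0}\\
i\partial_\tau V_{k+1,l}+i\partial_tV_{kl}&=E_0''(W)V_{kl}+F_{kl},\qquad k+l\ge1.\label{h1}
\end{align}
Here $F_{kl}$ involves only coefficients of total order less than $k+l$.

The mean of (\ref{h0}) is the averaged equation, and the remainder determines the oscillating part of $V_{10}$. Suppose that all coefficients of lower order, and the oscillating part of $V_{kl}$, are known. The mean of (\ref{h1}) is then an equation for $(V_{kl})_\av$ of the type in Lemma~\ref{lin}. We fix its initial value by requiring $V_{kl}(0,0,x)=0$. The remainder of (\ref{h1}) has zero mean and determines the oscillating part of $V_{k+1,l}$.

This constructs all the $V_{kl}$. They are Schwartz in $x$, smooth in $t$, $C^1$ in $\tau$, and radial if $w$ is radial. The residual $i\dot V-E'(V)$ is a polynomial in $(\epsilon,\kappa)$ with no terms of degree less than $N$. Hence $\psi_a=\Phi(V)$ satisfies
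\begin{equation}\label{res}
\mathcal N(\psi_a)=O(\epsilon^N).
\end{equation}
We set $v_k=e^{-\zeta_0t}V_{k0}$. The oscillating part of $v_1$ is the correction found in Ref.~\cite{blkp}. Its mean part is also needed to obtain an error of order $\epsilon^2$.

\subsection{Validity of the expansion}

\begin{theorem}\label{main}
Assume (\ref{bal}), and let $w\in C^\infty([0,T];\Sch(\R^n))$ solve (\ref{ave}). Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $n=1$, or $w$ is radially symmetric;
\item[(b)] $\max_\tau|j(\tau)|\cdot\sup_{t,x}\big|x\cdot\nabla|w|^2\big|<1$;
\item[(c)] $T$ has been reduced to at most $T_*$, where $T_*>0$ depends only on $w$ and on $\gamma_0,\zeta_0,\gamma,\zeta$.
\end{enumerate}
Then for all integers $M\ge1$ and $s>n/2$ there are $C,\epsilon_0>0$ such that, for every $0<\epsilon<\epsilon_0$, Eq.~(\ref{og}) has an exact solution $u^\epsilon\in C([0,T];H^s)$ with
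\begin{equation}\label{err}
\sup_{0\le t\le T}\Big\|u^\epsilon(t)-\mathcal T_{t/\epsilon}\Big[w(t)+\sum_{k=1}^{M-1}\epsilon^kv_k(t,t/\epsilon)\Big]\Big\|_{H^s}\le C\epsilon^M .
\end{equation}
In particular, $u^\epsilon(0)$ lies within $C\epsilon^M$ of $u_0=\mathcal T_0w(0)$.
\end{theorem}

For dispersing waves, the approximation is uniform in time.

\begin{theorem}\label{glob}
Assume (\ref{bal}), and let either $\zeta_0>0$, or $\zeta_0=0$ and $n\ge2$. Let $w$ solve (\ref{ave}) and satisfy (a) or (b) on $[0,\infty)$. Suppose that
\begin{equation}\label{lens}
e^{\zeta_0t}w(t,x)=(1+t)^{-n/2}\exp\Big(\frac{i|x|^2}{2(1+t)}\Big)\,\widetilde W\Big(\frac t{1+t},\frac x{1+t}\Big)
\end{equation}
with $\widetilde W\in C^\infty([0,1];\Sch)$. Then for every $M$ and all small $\epsilon$, Eq.~(\ref{og}) has a global solution with $\|u^\epsilon(0)-u_0\|_{L^2\cap L^\infty}\le C\epsilon^M$ and
\[
\|u^\epsilon-\mathcal T_{t/\epsilon}w\|_{L^2}+(1+t)^{n/2}\|u^\epsilon-\mathcal T_{t/\epsilon}w\|_{L^\infty}\le C\epsilon\,e^{-\zeta_0t},\qquad t\ge0 .
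\]
\end{theorem}

Neither theorem makes a claim about the solution whose datum is exactly $u_0$. The reason for allowing an adjustment can be seen from the plane wave $\psi=ae^{ija^2}$ with $\gamma_0=\zeta_0=0$. An amplitude perturbation with wave vector $k$ obeys
\[
p_{\tau\tau}+\nu\left[\nu-2a^2j'(\tau)\right]p=0,\qquad \nu=\epsilon|k|^2/2 .
\]
This Hill equation has no other dependence on $\epsilon$. In its instability intervals, modes with $|k|\sim\epsilon^{-1/2}$ grow like $e^{ct/\epsilon}$. This observation is only motivation and is not used below.

\section{Rigorous Corroboration}

It suffices to prove Theorem~\ref{main} for $M\ge4n+9$ and odd $s$. Put $K=3M$.

We write $\|\cdot\|_k$ for the norm of $L^2([0,T];H^k)$ and $\langle\cdot,\cdot\rangle$ for the real space-time $L^2$ product. Let $\mathcal D$ consist of the functions that are Lipschitz in $t$ with values in every $H^k$ and that vanish at both $t=0$ and $t=T$. In the radial case of (a), $\mathcal D$ and the spaces in which we solve equations are restricted to radial functions. The constants $c,C>0$ are independent of $\epsilon$ and $\kappa$.

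\subsection{The linearized operator}

The linearization of $\mathcal N$ at $\psi_a$ is
\[
L=i\partial_t+\tfrac{1+\kappa}2\Delta+gQ,\qquad Q\phi=2|\psi_a|^2\phi+\psi_a^2\bar\phi .
\]
Differentiating (\ref{id}) with respect to $V$ gives
\[
\Lambda:=S^TLS=i\partial_t-\mathcal H,\qquad \mathcal H=E''(V)+R .
\]
Here $R=O(\epsilon^N)$ is the symmetric matrix defined by $Rz\cdot z'=\Phi''(V)[z,z']\cdot\mathcal N(\psi_a)$. Consequently,
\begin{equation}\label{H}
\mathcal H=-\tfrac{1+\kappa}2\nabla\cdot G\nabla+\mathcal H_1,\qquad G=S^TS\ge cI,
\end{equation}
where $\mathcal H_1$ is symmetric and of first order. The matrices $G-I$ and $S^{\pm1}-I$ and the coefficients of $\mathcal H_1$ are $O(1)$ in $\Sch$. Thus the large parameter enters $\Lambda$ only through rapid time dependence. Both $L$ and $\Lambda$ are symmetric on $\mathcal D$, and $S\mathcal D=\mathcal D$.

\begin{proposition}\label{key}
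In each of the cases (a)--(c), for every $N\ge3$ and all small $\epsilon$, there is $\kappa\in[0,\epsilon^M]$ such that
\begin{equation}\label{apr}
\|r\|_1\le\epsilon^{-K}\|\Lambda r\|_1\qquad\text{for all }r\in\mathcal D .
\end{equation}
In cases (a) and (b) one can take $\kappa=0$.
\end{proposition}

Call $r\in\mathcal D$ a \emph{quasimode} if $\|r\|_1=1$ and $\|\Lambda r\|_1\le\epsilon^K$. To prove the proposition, we must exclude quasimodes. Define
\[
Y=\|\jx^{-3/2}\nabla r\|_0,\qquad Z=\|\jx^{-1}r\|_0 .
\]

\begin{lemma}\label{qm}
Every $r\in\mathcal D$ satisfies
\begin{equation}\label{mass}
\|r\|_0^2\le CT\left(Y^2+\|\Lambda r\|_{-1}\|r\|_1\right),
\end{equation}
where $C$ does not increase when $T$ is reduced. Quasimodes satisfy $Y\ge c\epsilon$ and $\|r\|_0\le CY$. Moreover, $Z=o(Y)$ as $\epsilon\to0$, uniformly over quasimodes.
\end{lemma}

\begin{proof}
We have $\frac12\frac d{dt}(r,r)=(\Lambda r+\mathcal Hr,ir)$. Since $(\Delta r,ir)=0$, Eq.~(\ref{H}) gives
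\[
|(\mathcal Hr,ir)|\le C\int\jx^{-3}|\nabla r|^2+|r|^2\,dx .
\]
Gronwall's inequality and $r(0)=0$ yield (\ref{mass}).

Now let $r$ be a quasimode and put $\phi=Sr$. Then $i\phi_t+\frac{1+\kappa}2\Delta\phi=(S^T)^{-1}\Lambda r-gQ\phi$ and $\phi(0)=0$. Duhamel's formula in $H^1$, the decay of $Q$, and (\ref{mass}) give
\[
1\le C\epsilon^K+C\epsilon^{-1}(Y+\|r\|_0)\le C\epsilon^{-1}(Y+\epsilon^{K/2}).
\]
Hence $Y\ge c\epsilon$, and (\ref{mass}) then gives $\|r\|_0\le CY$.

For the last claim, take any sequence of quasimodes with $\epsilon\to0$, and put $\hat r=r/Y$. This sequence is bounded in $L^2L^2$ and in $L^2H^1_{\rm loc}$, and $\|\Lambda\hat r\|_0\to0$. By the equation, $\hat r_t$ is bounded in $L^2H^{-1}_{\rm loc}$. The Aubin-Lions lemma gives a subsequence converging strongly in $L^2L^2_{\rm loc}$ to some $r_\infty$. The global $L^2$ bound then implies $\jx^{-1}\hat r\to\jx^{-1}r_\infty$ in $L^2L^2$.

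Given $f\in C^\infty([0,T];\Sch)$, use Lemma~\ref{lin} to find $z$ with $iz_t-E''_\av(W)z=f$. Since $\Lambda z=iz_t-E_0''(W)z+O(\epsilon)$, and periodic oscillations converge weakly to their means, $\jx\Lambda z\rightharpoonup\jx f$ in $L^2L^2$. As $\hat r$ vanishes at both endpoints,
\[
\langle r_\infty,f\rangle=\lim\langle\hat r,\Lambda z\rangle=\lim\langle\Lambda\hat r,z\rangle=0 .
\]
Thus $r_\infty=0$, and $Z/Y\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{key} in cases (a) and (b)}

Take $\kappa=0$. We use a Morawetz-type multiplier \cite{mor,doi}, which never differentiates the coefficients of $\mathcal H$ in time. Let
\[
A=X\cdot\nabla+\tfrac12\nabla\cdot X-i\chi\vartheta,\qquad X=\chi x,\qquad \chi=\jx^{-1}\exp(-C_0\jx^{-2}).
\]
In case (a), take $\vartheta=0$. In case (b), take
\[
\vartheta=\frac{{\rm Im}(\overline W\,x\cdot\nabla W)}{|W|^2+\delta}.
\]
The constants $\delta>0$ and $C_0$ are fixed below, in that order.

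The operator $A$ is skew-symmetric and commutes with $i$. For $r\in\mathcal D$, this gives $2\langle ir_t,Ar\rangle=-\langle ir,A_tr\rangle=O(Z^2)$. Since $\mathcal H_1$ is symmetric, $2\langle\mathcal H_1r,Ar\rangle=\langle[\mathcal H_1,A]r,r\rangle$. This commutator has order one because the leading part of $A$ is scalar, so it contributes $O(Z^2+ZY)$.

For the principal part, put $\Gamma=\frac12(x\cdot\nabla G-\vartheta[i,G])$. Summing over repeated indices and integrating by parts,
\begin{align*}
\int G\partial_kr\cdot\partial_k(Ar)={}&\int\partial_kX_l\,G\partial_kr\cdot\partial_lr-\chi\,\Gamma\partial_kr\cdot\partial_kr\\
&+\int\tfrac12\partial_k(\nabla\cdot X)\,G\partial_kr\cdot r-\partial_k(\chi\vartheta)\,G\partial_kr\cdot ir .
\end{align*}
After integration in time, the second line is $O(Z^2+ZY)$. For its first term, integrate by parts once more and use $|\nabla^3X|\le C\jx^{-3}$. Splitting $\nabla r$ into its radial part $r'$ and its angular part $\nabla_\perp r$, we obtain
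\begin{equation}\label{mor}
-2\langle\Lambda r,Ar\rangle=\iint\chi\left[(\alpha G-\Gamma)r'\cdot r'+(G-\Gamma)\nabla_\perp r\cdot\nabla_\perp r\right]+O(Z^2+ZY),
\end{equation}
where $\alpha=1+x\cdot\nabla\chi/\chi=\jx^{-2}+2C_0|x|^2\jx^{-4}$.

In case (a) the angular term is absent. In case (b) it is positive, as we now show. Replacing $V$ by $W$ changes $\Gamma$ by $O(\epsilon)$. After this replacement, $\Gamma=0$ wherever $W=0$. Elsewhere, let $h=|W|^2$, and let $z_1,z_2$ be the components of $z$ along $W$ and $iW$. Then
\[
Gz\cdot z=z_1^2+(z_2+2\theta hz_1)^2,\qquad
|\partial_hGz\cdot z|=4|\theta z_1(z_2+2\theta hz_1)|\le2|\theta|\,Gz\cdot z .
\]
Rotating the phase of $W$ conjugates $G$ by the same rotation. Hence
\[
2\Gamma=(x\cdot\nabla h)\,\partial_hG+(x\cdot\nabla\arg W-\vartheta)[i,G].
\]
Since $|[i,G]|\le Ch$, the last term is at most
\[
C\,\frac{\delta\,|W|\,|x\cdot\nabla W|}{h+\delta}\le C\sqrt\delta .
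\]
Also $\theta h=j|w|^2$. Condition (b) therefore gives $G-\Gamma\ge cG$ for a small fixed $\delta$ and all small $\epsilon$.

The radial term can always be made positive. For some constant $C_1$ independent of $C_0$,
\[
\Gamma\le C_1|x|\jx^{-3}G\le\tfrac12\left(\jx^{-2}+C_1^2|x|^2\jx^{-4}\right)G .
\]
Taking $C_0=C_1^2/4$ gives $\alpha G-\Gamma\ge\frac12\jx^{-2}G$.

The integral in (\ref{mor}) is thus at least $cY^2$. For a quasimode, (\ref{mor}) and Lemma~\ref{qm} give $cY^2\le C\epsilon^K+o(Y^2)$. This contradicts $Y\ge c\epsilon$ for small $\epsilon$. \qed

\subsection{Proof of Proposition \ref{key} in case (c)}

Here we vary $\kappa$, using a monotonicity and counting argument in the spirit of the Wegner estimate \cite{weg}. Quasimodes for different values of $\kappa$ turn out to be almost orthogonal, but all of them must overlap one space of polynomially bounded dimension.

\emph{Step 1: overlap with a finite-dimensional space.} Let $r$ be a quasimode and $\phi=Sr$. Pair $L\phi$ with $A_0\phi$, where $A_0$ is the multiplier above with $X=x/\jx$ and $\vartheta=0$. We have
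\[
\nabla X\ge\jx^{-3}I,\qquad 2(Q\phi,A_0\phi)=-((X\cdot\nabla Q)\phi,\phi).
\]
The calculation leading to (\ref{mor}), now with $G=I$, gives $\|\jx^{-3/2}\nabla\phi\|_0^2\le C\epsilon^K+C\epsilon^{-1}Z^2$. Since $Y\le C\|\jx^{-3/2}\nabla\phi\|_0+CZ$ and $Y\ge c\epsilon$, we find $Z^2\ge c\epsilon^3$.

Choose $\omega\in C_c^\infty((-2,2)^n)$ with $0\le\omega\le1$ and $\omega=1$ on $[-1,1]^n$. Put $f=\omega(\epsilon^2x)r$. Then $\|f\|_0\ge Z-\epsilon^2\ge c\epsilon^{3/2}$.

Regard $f$ as a periodic function on $[0,T]\times[-2\epsilon^{-2},2\epsilon^{-2}]^n$, which is legitimate because $r$ vanishes at both endpoints. The equation for $r$ gives $\|f\|_1+\|f_t\|_{-1}\le C$. Hence the Fourier modes with spatial frequency above $\epsilon^{-2}$ carry $O(\epsilon^4)$ of $\|f\|_0^2$. So do the remaining modes with temporal frequency above $\epsilon^{-4}$.

The modes that are left span a real space of dimension $D\le C\epsilon^{-4n-4}$. Multiplying an orthonormal basis of that space by $\omega(\epsilon^2x)$, we obtain functions $b_1,\dots,b_D$, independent of $r$ and $\kappa$, such that
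\begin{equation}\label{dim}
\|b_p\|_0\le1,\qquad \sum_{p=1}^D\langle r,b_p\rangle^2\ge c\epsilon^3\quad\text{for every quasimode }r.
\end{equation}

\emph{Step 2: monotonicity.} Write $\Lambda_\kappa$ to display the parameter, and let $B=\partial_\kappa\mathcal H|_{\kappa=0}$. The first two $\kappa$-derivatives of $\mathcal H$ are uniformly bounded from $H^1$ to $H^{-1}$. The principal part of $B$ is $-\frac12\nabla\cdot(G+\partial_\kappa G)\nabla$.

Now $\partial_\kappa V=V_{01}+O(\epsilon)$ and $V_{01}(0)=0$, so $\partial_\kappa G=O(T+\epsilon)$. For small $T$ and $\epsilon$, it follows that
\[
\langle Br,r\rangle\ge c\|r\|_1^2-C\|r\|_0^2 .
\]
By (\ref{mass}), $\|r\|_0^2\le CT(\|r\|_1^2+\|\Lambda_0r\|_{-1}^2)$. Thus there is $T_*>0$ such that, for $T\le T_*$, the symmetric form
\[
q(r,\tilde r)=\langle Br,\tilde r\rangle+\langle\Lambda_0r,\Lambda_0\tilde r\rangle_{L^2H^{-1}}
\]
satisfies $q(r,r)\ge c\|r\|_1^2$ on $\mathcal D$. Up to $O(\epsilon)$, the coefficients of $\mathcal H$ and $B$ depend on $V$ only through $W$ and $V_{01}$. Hence $T_*$ is independent of $M$, $N$, and $s$.

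\emph{Step 3: counting.} Let $m=\lceil\epsilon^{-4n-8}\rceil$ and $\kappa_l=l\epsilon^M/m$ for $1\le l\le m$. Suppose that every $\Lambda_{\kappa_l}$ has a quasimode $r_l$. For $l\ne k$, symmetry gives
\[
|\kappa_l-\kappa_k|\,\big|\langle Br_l,r_k\rangle+O(\epsilon^M)\big|
=\big|\langle\Lambda_{\kappa_l}r_l,r_k\rangle-\langle r_l,\Lambda_{\kappa_k}r_k\rangle\big|\le2\epsilon^{3M}.
\]
Since $m\epsilon^M\le1$, this implies $|\langle Br_l,r_k\rangle|\le C\epsilon^M$. Also $\|\Lambda_0r_l\|_{-1}\le C\epsilon^M$.

The matrix $q(r_l,r_k)$ therefore has diagonal entries at most $C$ and off-diagonal entries of size at most $C/m$, so its norm is bounded. Step 2 now gives $\|\sum a_lr_l\|_0^2\le C\sum a_l^2$ for all real $a_l$. By duality, $\sum_l\langle r_l,b_p\rangle^2\le C$ for each $p$.

Summing over $p$ and using (\ref{dim}), we get $cm\epsilon^3\le CD$. This says $c\epsilon^{-4n-5}\le C\epsilon^{-4n-4}$, which is false for small $\epsilon$. Hence some $\kappa_l$ admits no quasimode. \qed

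\subsection{Proof of Theorem \ref{main}}

Fix $\kappa$ as in Proposition~\ref{key}. Then $\|\phi\|_1\le C\epsilon^{-K}\|L\phi\|_1$ on $\mathcal D$. We first move this estimate to $H^{-s}$.

Write $s=2p-1$, and let $P=(1-\eta^2\Delta)^p$ with $\eta=\epsilon^{K+2}$. Leibniz's rule gives
\[
[P,Q]=\eta\sum_{|\alpha|<2p}(\eta\partial)^\alpha\circ Q_\alpha,
\]
where the matrices $Q_\alpha$ and their derivatives are uniformly bounded. Hence $P^{-1}[P,Q]$ has norm $O(\eta)$ on $H^1$. Since $LP^{-1}=P^{-1}L+gP^{-1}[P,Q]P^{-1}$,
\[
\|P^{-1}\phi\|_1\le C\epsilon^{-K}\|P^{-1}L\phi\|_1+C\epsilon\|P^{-1}\phi\|_1 .
\]
We absorb the last term and use $\|\phi\|_{-s}\le\|P^{-1}\phi\|_1\le\eta^{-2p}\|\phi\|_{-s}$. The result is
\begin{equation}\label{neg}
\|\phi\|_{-s}\le C\epsilon^{-K'}\|L\phi\|_{-s},\qquad K'=K+2p(K+2).
\end{equation}
The exponent $K'$ does not depend on $N$.

Next we apply the standard duality argument for solvability \cite{hor}. For $f\in L^2H^s$, Eq.~(\ref{neg}) shows that $L\phi\mapsto\langle f,\phi\rangle$ is a well-defined bounded functional on $L\mathcal D\subset L^2H^{-s}$. Extend it by continuity to the closure and by zero to the orthogonal complement. This defines a linear map $f\mapsto\mathcal Rf\in L^2H^s$, of norm at most $C\epsilon^{-K'}$, with
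\[
\langle\mathcal Rf,L\phi\rangle=\langle f,\phi\rangle\qquad\text{for all }\phi\in\mathcal D .
\]
Thus $L\mathcal Rf=f$ in distributions. (In the radial case, average a general test function over rotations.)

For $y=\mathcal Rf$, we have $iy_t+\frac{1+\kappa}2\Delta y=f-gQy\in L^2H^s$. Therefore $e^{-i(1+\kappa)t\Delta/2}y$ belongs to $H^1([0,T];H^s)$. It follows that $y\in C([0,T];H^s)$ and
\[
\sup_t\|\mathcal Rf\|_{H^s}\le C\epsilon^{-K'-1}\|f\|_s .
\]

Now choose $N=2K'+5$. The function $\psi_a+y$ solves (\ref{psi}) if
\[
y=-\mathcal R\left[\mathcal N(\psi_a)+g\left(2\psi_a|y|^2+\bar\psi_ay^2+|y|^2y\right)\right].
\]
Consider the ball of radius $\epsilon^{K'+3}$ in the algebra $C([0,T];H^s)$. By (\ref{res}), the right side has norm at most $C\epsilon^{K'+4}$ at $y=0$. Its Lipschitz constant on the ball is at most $C\epsilon^{-K'-2}\epsilon^{K'+3}=C\epsilon$. For small $\epsilon$ it is a contraction of the ball, so there is a fixed point, of norm at most $\epsilon^{K'+3}\le\epsilon^M$.

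Finally, $\psi^\epsilon(t,x)=(\psi_a+y)(t,\sqrt{1+\kappa}\,x)$ solves (\ref{psi}) with $\kappa=0$. Since $\kappa\le\epsilon^M$, the dilation changes $\psi_a$ by $O(\epsilon^M)$. So does dropping the terms of (\ref{ans}) with $l\ge1$ or $k\ge M$. Thus $u^\epsilon=e^{-\zeta_0t-\zeta_{-1}}\psi^\epsilon$ satisfies (\ref{err}). \qed

\subsection{Proof of Theorem \ref{glob}}

Take $\kappa=0$, and apply to $\psi$ the lens transformation \cite{tal} that appears in (\ref{lens}), with $t'=t/(1+t)\in[0,1)$. The new equation again has the form (\ref{psi}), with coefficients
\[
\tilde g=(1+t)^{2-n}g=\frac{d\tilde\theta}{dt'}+\tilde\beta,\qquad
\tilde\theta=(1+t)^{-n}\theta,\qquad
\tilde\beta=(1+t)^{2-n}\beta+n(1+t)^{1-n}\theta .
\]
Under the hypotheses on $\zeta_0$ and $n$, the functions $\tilde\theta$ and $\tilde\beta$ are smooth in $t'\in[0,1]$ for fixed $\tau$, and $|\tilde g|\le C/\epsilon$. The function $\widetilde W$ solves the corresponding averaged equation. Radial symmetry and the quantity $\theta\,x\cdot\nabla|W|^2$ in condition (b) are unchanged.

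The only new feature is that $\tau=t'/[\epsilon(1-t')]$. The linear relation between $\tau$ and time was used in two places.

First, in (\ref{h0}) and (\ref{h1}), $\partial_\tau$ becomes $(1-t')^{-2}\partial_\tau$. The oscillating part of each corrector thus acquires the smooth factor $(1-t')^2$. Hence $\dot V$ remains bounded and (\ref{res}) still holds.

Second, Lemma~\ref{qm} uses the weak convergence of bounded periodic oscillations to their means. This remains true, by a change of variables on each interval $[0,1-\delta]$.

The proof of Theorem~\ref{main} therefore applies on $0\le t'\le1$. Undoing the transformation and using $H^s\subset L^\infty$ gives the stated bounds. \qed

\subsection{The prototypical case}

The simulations of Ref.~\cite{blkp} concern radial pulses in two dimensions, with nonlinearity $a_0+a_1\sin\omega t$ and loss $b(1-\cos\omega t)$. This is the geometry of case (a). For as long as $w$ stays smooth and localized, Theorem~\ref{main} gives exact solutions with
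\[
\sup_{t,x}\big||u^\epsilon|^2-e^{-2\zeta_{-1}(t/\epsilon)}|w|^2\big|\le C\epsilon ,
\]
which controls the peak intensity plotted there.

That particular drive does not satisfy (\ref{bal}) exactly. It has $\zeta_{-1}=-(b/\omega)\sin2\pi\tau$, so $\mu/\epsilon\approx a_1b/\omega$. One restores (\ref{bal}), without changing Eq.~(\ref{og}), by replacing $\gamma$ with $\gamma-\mu/\rho$ and $\gamma_0$ with $\gamma_0+\mu/(\epsilon\rho)$. For $a_1=-8\pi$, $b=2\times10^{-4}$, and $\omega=30$, this shifts $\gamma_0=2\pi$ by about $-1.7\times10^{-4}$. The omitted term was therefore very small in those runs, although it is of order $1/\epsilon$ for fixed profiles with $\mu\ne0$. Our estimates are asymptotic and do not certify any particular value of $\epsilon$.

\section{Conclusions}

We have shown that the averaged equation for strong nonlinearity management, with or without dissipation, describes exact solutions of the nonautonomous model to every order in the period. This holds in any dimension and at any amplitude, on a time interval independent of $\epsilon$. Under conditions (a) or (b), it holds on the whole interval on which the averaged solution is given, and for all time when that solution disperses. With periodic losses, the zero-mean assumption on the drive must be replaced by the balance condition (\ref{bal}), which is necessary.

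Two limitations remain. The theorems select the initial datum within $O(\epsilon^M)$ of the prescribed one, and they do not assert that the selected solutions are stable. In addition, for nonradial waves in two or more dimensions that violate condition (b), we have treated only a short interval. It would be interesting to remove the second restriction, to quantify how spectral filtering affects the first, and to adapt the method to multicomponent models such as that of Ref.~\cite{ayo}.

\begin{thebibliography}{99}
\bibitem{cent1} M. Centurion, M. A. Porter, P. G. Kevrekidis, and D. Psaltis, Phys. Rev. Lett. {\bf 97}, 033903 (2006).
\bibitem{cent2} M. Centurion {\it et al.}, Phys. Rev. Lett. {\bf 97}, 234101 (2006).
\bibitem{frm} P. G. Kevrekidis, G. Theocharis, D. J. Frantzeskakis, and B. A. Malomed, Phys. Rev. Lett. {\bf 90}, 230401 (2003).
\bibitem{su} H. Saito and M. Ueda, Phys. Rev. Lett. {\bf 90}, 040403 (2003).
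\bibitem{ackm} F. Kh. Abdullaev, J. G. Caputo, R. A. Kraenkel, and B. A. Malomed, Phys. Rev. A {\bf 67}, 013605 (2003).
\bibitem{pkfz} D. E. Pelinovsky, P. G. Kevrekidis, D. J. Frantzeskakis, and V. Zharnitsky, Phys. Rev. E {\bf 70}, 047604 (2004).
\bibitem{zp} V. Zharnitsky and D. Pelinovsky, Chaos {\bf 15}, 037105 (2005).
\bibitem{blkp} S. Beheshti, K. J. H. Law, P. G. Kevrekidis, and M. A. Porter, arXiv:0803.3022.
\bibitem{kps} P. G. Kevrekidis, D. E. Pelinovsky, and A. Stefanov, J. Phys. A {\bf 39}, 479 (2006).
\bibitem{ayo} F. Kh. Abdullaev, J. S. Yuldashev, and M. \"Ogren, arXiv:2610.11536.
\bibitem{iwm} A. Itin, S. Watanabe, and T. Morishita, arXiv:cond-mat/0506472.
\bibitem{cs} T. Cazenave and M. Scialom, Rev. Mat. Complut. {\bf 23}, 321 (2010).
\bibitem{ass} P. Antonelli, J.-C. Saut, and C. Sparber, arXiv:1204.4468.
\bibitem{cmv} L. Campos, J. Murphy, and T. Van Hoose, arXiv:2205.11009.
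\bibitem{ckl} M.-R. Choi, Y. Kang, and Y.-R. Lee, arXiv:2009.10381.
\bibitem{slv} K. Staliunas, S. Longhi, and G. J. de Valc\'arcel, Phys. Rev. Lett. {\bf 89}, 210406 (2002).
\bibitem{pop} M. Poppenberg, Nonlinear Anal. {\bf 45}, 723 (2001).
\bibitem{kpv} C. E. Kenig, G. Ponce, and L. Vega, Invent. Math. {\bf 158}, 343 (2004); C. E. Kenig, arXiv:1309.3291.
\bibitem{kato} T. Kato, J. Fac. Sci. Univ. Tokyo Sect. I {\bf 17}, 241 (1970).
\bibitem{mor} C. S. Morawetz, Proc. R. Soc. London A {\bf 306}, 291 (1968).
\bibitem{doi} S. Doi, J. Math. Kyoto Univ. {\bf 34}, 319 (1994).
\bibitem{weg} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{hor} L. H\"ormander, {\it Linear Partial Differential Operators} (Springer, Berlin, 1963).
\bibitem{tal} V. I. Talanov, JETP Lett. {\bf 11}, 199 (1970).
\end{thebibliography}

\end{document}
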